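\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On rotating black hole solutions of the Gauss-Bonnet and Chern-Simons gravity equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotating black holes of scalar Gauss-Bonnet gravity and of dynamical Chern-Simons gravity have been known through formal expansions and numerical computations. We prove that they exist. For small coupling, every Kerr metric with $|a|<M$ is deformed to an exact stationary, axisymmetric, asymptotically flat solution with a regular bifurcate horizon. The same holds for a wide class of Horndeski theories. The Chern-Simons equations are solved as third order equations, without reduction of order. For couplings quadratic in the scalar field we construct the spontaneously scalarized black holes, and show that the spin-induced Gauss-Bonnet ones branch off from the Kerr metric exactly when $|a|>M/2$. The proof resembles the scheme which T. Makino used for rotating stars: a reduced system is solved first, and the consistency condition is recovered afterwards from a homogeneous linear equation for its defect.
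\end{abstract}

\section{Introduction}

The subject of this article is the Euler-Lagrange system of the action
\begin{equation}
\int\Big(R-\frac12\gamma_{IJ}(u)\langle du^I,du^J\rangle+\alpha\Lambda+\alpha p(u)\mathcal{P}\Big)dV_g \label{action}
\end{equation}
for a metric $g$ of signature $(-+++)$ and real scalar fields $u=(u^1,\dots,u^n)$. Here $\alpha$ is the coupling constant, $\gamma$ is a smooth Riemannian metric with $\gamma_{IJ}(0)=\delta_{IJ}$, $p$ is a smooth function, and $\mathcal{P}={}^*\!R^{abcd}R_{abcd}$ is the Pontryagin scalar. The term $\Lambda$ is subject to the following condition.\\

{\bf (A): $\Lambda$ is a covariant Lagrangian in $g,u$ whose Euler-Lagrange expressions are finite sums of terms of the following kind. Each term is a smooth function of the $u^I$ and $\langle du^I,du^J\rangle$ times a contraction of a product of the metric and of factors $u,\nabla u,\nabla^2u,\Riem$. The product has at least two such factors and at least two derivatives, $\Riem$ counting as two. In the equation for $g$, at least one factor is $u$, $\nabla u$ or $\nabla^2u$.}\\

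This holds for the Lagrangians of Horndeski \cite{Horndeski} which have no potential and do not change the equations linearized at Minkowski space. The chief example is
\begin{equation}
\Lambda=f(u)\mathcal{G},\qquad \mathcal{G}=R^{abcd}R_{abcd}-4R^{ab}R_{ab}+R^2, \label{GB}
\end{equation}
with any smooth $f$. Then $p=0$ gives `scalar Gauss-Bonnet gravity', and $f=0$ gives `dynamical Chern-Simons gravity' \cite{JackiwPi}, \cite{AlexanderYunes}. The field equations of the latter are of third order in $g$, so that the limit $\alpha\to0$ is a singular perturbation.

These two theories describe the leading curvature couplings of the dilaton and the axion, and they are standard alternatives against which the Kerr hypothesis is tested. In general the Kerr metric does not solve their equations. So one has to ask whether they admit rotating black holes at all.\\

We review what is known. Formal expansions in the coupling and the spin were computed in \cite{Campbell}, \cite{YunesPretorius}, \cite{CanoRuiperez}. Numerical solutions were obtained in \cite{KKR} for the Gauss-Bonnet theory and in \cite{DHR} for the Chern-Simons theory. If $f'(0)=p'(0)=0$, the Kerr metric with $u=0$ is a solution, and `scalarized' black holes are expected to branch off from it \cite{DonevaYazadjiev}, \cite{Silva}, \cite{Cunha}. When $\alpha f''(0)<0$ this is an effect of the spin. Its threshold $|a|=M/2$ was found in the linear theory by \cite{Dima}, \cite{Hod}, and nonlinear solutions were computed in \cite{Herdeiro}, \cite{Berti}. As far as we know, there has been no existence proof for any of these rotating solutions, even for slow rotation.

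The closest rigorous results are the deformations of the Kerr metric by Klein-Gordon matter, due to O. Chodosh and Y. Shlapentokh-Rothman \cite{CS1}, \cite{CS2}, and by Vlasov matter, due to F. E. Jabiri \cite{Jabiri}. There the source contains no curvature. For \eqref{action} it contains second and third derivatives of the unknown metric.\\

Our plan resembles the construction of rotating stars by T. Makino \cite{Makino}. He regards the operators which are singular on the axis as Laplacians of auxiliary spaces. He solves a reduced system by two successive contractions, without imposing the consistency condition of an overdetermined equation. At the fixed point the defect of this condition obeys a homogeneous linear equation, and so it vanishes. In our problem the auxiliary space is $\mathbb{R}^2\times S^2$, and the overdetermined equation is $\Ric(g)=S$. Here $S$ is a new unknown which replaces the Ricci tensor in the third order term. It turns out that $S$ and the defect both obey first order systems which are symmetric positive in the sense of Friedrichs \cite{Friedrichs}, because the orbits of the symmetry group are timelike.

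Makino's quadrature for the conformal factor would lose derivatives here, so we use the gauge of DeTurck \cite{DeTurck} in its place. The use of this gauge for rotating black holes, with the horizon as the origin of a plane, is due to \cite{AKW}, and the complex form of the Kerr metric goes back to \cite{GibbonsHawking}. Lifts at the horizon and the Bianchi identity are also used in the static gluing construction of \cite{LeFlochRozoy}.\\

Fix a Kerr metric $g_0$ with $|a|<M$, with horizon radius $r_+$, surface gravity $\kappa$ and angular velocity $\Omega$. Fix an integer $\ell\geq4$. By a `black hole of class $C^{\ell}$' we mean a $C^\ell$ solution $(g,u)$ of the Euler-Lagrange system on the Kerr exterior $\{r>r_+\}$, axis included, with these properties:

1) It is invariant under $\partial_t$, $\partial_\phi$ and $(t,\phi)\mapsto(-t,-\phi)$, and the slices $t=\mbox{const.}$ are spacelike;

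2) For $j\leq\ell$ the $j$-th derivatives of $g-g_0$ and $u$ are $O(r^{-1-j})$ in asymptotically Cartesian coordinates;

3) The fields $g,u$ extend in class $C^\ell$ across a bifurcate Killing horizon at $r=r_+$, with spherical sections, generator $\partial_t+\Omega\partial_\phi$ and surface gravity $\kappa$.\\

Our results are these.\\

{\bf (I) Assume (A). If $|\alpha|$ is small enough, there is a black hole of class $C^\ell$ with $u=O(\alpha)$ and $g-g_0=O(\alpha^2)$. If $p=0$, it is of class $C^\infty$ on the exterior. If moreover $\gamma$ and the coefficients in (A) are analytic, it is the sum of a convergent power series in $\alpha$.

(II) Assume \eqref{GB} with $n=1$, $\gamma=1$, $f'(0)=p'(0)=0$, and put
$$V=f''(0)\mathcal{G}(g_0)+p''(0)\mathcal{P}(g_0).$$
If $V$ is positive somewhere in $\{r>r_+\}$, there are a number $\alpha_*>0$ and a function $u_*>0$ such that, for every small $s$, there is a black hole of class $C^\ell$ with
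$$\alpha=\alpha_*+O(s),\qquad u=su_*+O(s^2),\qquad g-g_0=O(s^2).$$
If $V\leq0$ and $\alpha>0$, then every solution near $(g_0,0)$, in the spaces of \S4, has $u=0$.}\\

For $f=u^2$, $p=0$ the first alternative of (II) holds for all $|a|<M$. For $f=-u^2$, $p=0$ it holds if and only if $|a|>M/2$. For $f=0$, $p=\pm u^2$ it holds if and only if $a\neq0$. In the case \eqref{GB} the solutions are not Kerr metrics whenever $u\neq0$. See Remarks \ref{R1} and \ref{R2}.\\

The article is arranged in the following way. In \S2 we set up the reduced system and derive the equation for the defect. In \S3 we transfer the problem to $\mathbb{R}^2\times S^2$. \S4 contains the functional spaces and the linear theory. In \S5 we construct the solutions in two steps, first the metric for given scalar fields and then the scalar fields. In \S6 we verify 1), 2), 3). Some remaining questions are stated in \S7.

\section{Basic equations}

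We denote by $\epsilon$ the volume form, by $\Lie$ the Lie derivative, and by $T*T'$ any linear combination of contractions of $T\otimes T'$. One-forms are identified with vectors. For a symmetric 2-tensor $Z$ we put
$$B_gZ=\Div_gZ-\tfrac12d\,\tr_gZ .$$

The variation of $\int p(u)\mathcal{P}dV_g$ with respect to $g$ is a linear combination, with constant coefficients, of the symmetric parts of the trace-free tensors
$$\epsilon_a{}^{cde}\nabla_c(p(u))\nabla_dR_{eb},\qquad {}^*\!R_{cabd}\nabla^c\nabla^d(p(u)).$$
See \cite{JackiwPi}, \cite{AlexanderYunes}. Let $v$ be the appropriate constant multiple of $d(p(u))$. For symmetric 2-tensors $S$ and one-forms $U$ define
\begin{equation}
(\D S)_{ab}=\tfrac12\big(\epsilon_a{}^{cde}v_c\nabla_dS_{eb}+\epsilon_b{}^{cde}v_c\nabla_dS_{ea}\big),\quad
(\D U)_b=\tfrac12\epsilon_b{}^{cde}v_c\nabla_dU_e . \label{defD}
\end{equation}
The operator $\D$ is always formed with the metric $g$. After reversal of the trace the field equations read
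\begin{subequations}
\begin{align}
&\Ric+\alpha\D\,\Ric=F:=\tfrac12\gamma_{IJ}du^I\otimes du^J+\alpha F_1(g,u), \label{Ea}\\
&\Box_gu^I+\Gamma^I_{JK}(u)\langle du^J,du^K\rangle_g+\alpha F_2^I(g,u)=0. \label{Eb}
\end{align}
\end{subequations}
Here $\Gamma^I_{JK}$ are the Christoffel symbols of $\gamma$, and $F_1,F_2$ have the structure described in {\bf (A)}. As the action is invariant under diffeomorphisms,
\begin{equation}
\mbox{\eqref{Eb} implies}\quad B_g(\Ric+\alpha\D\,\Ric-F)=0. \label{Noether}
\end{equation}

We call a real tensor field `circular' if it is invariant under $\partial_t$, $\partial_\phi$ and $(t,\phi)\mapsto(-t,-\phi)$. The $(t,\phi)$ directions are called vertical and the $(r,\theta)$ directions horizontal. Circular one-forms are horizontal. Since the reflection preserves the orientation, all the above operators preserve circularity. The metrics which we look for have the form
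\begin{equation}
-N^2dt^2+X(d\phi-\omega dt)^2+q, \label{form}
\end{equation}
where $q$ is a Riemannian metric in the variables $r,\theta$. For the Kerr metric $g_0$ put $\sigma=\sqrt{M^2-a^2}$ and $r=M+\sigma\cosh\lambda$, $\lambda>0$. Then
\begin{equation}
N^2=\frac{\Delta\Sigma}{\Xi},\quad X=\frac{\Xi\sin^2\theta}{\Sigma},\quad \omega=\frac{2Mar}{\Xi},\quad q=\Sigma(d\lambda^2+d\theta^2), \label{Kerr}
\end{equation}
where $\Delta=\sigma^2\sinh^2\lambda$, $\Sigma=r^2+a^2\cos^2\theta$, $\Xi=(r^2+a^2)^2-\Delta a^2\sin^2\theta$. Moreover
$$r_+=M+\sigma,\qquad \kappa=\frac{\sigma}{2Mr_+},\qquad\Omega=\frac{a}{2Mr_+}.$$
The pair $(\kappa,\Omega)$ is a smooth coordinate system on the family $|a|<M$, because $\Omega/\kappa=a/\sigma$ determines $a/M$ and then $\kappa$ determines $M$. So is the pair $(\sigma,J)$ with $J=Ma$, because $2M^2=\sigma^2+\sqrt{\sigma^4+4J^2}$.\\

Put $g=g_0+h$ and $W^a=g^{bc}(\Gamma(g)-\Gamma(g_0))^a_{bc}$. Then, as in \cite{DeTurck},
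\begin{equation}
\Ric(g)-\tfrac12\Lie_Wg=Lh+Q(h),\qquad (Lh)_{ab}=-\tfrac12\Box h_{ab}-R_{acbd}h^{cd}. \label{LQ}
\end{equation}
The operator $L$ is formed with $g_0$, and the linearized Ricci tensor is $Lh+\frac12\Lie_{Bh}g_0$ with $B=B_{g_0}$. The remainder has the form
$$Q(h)=h*\nabla^2h+\nabla h*\nabla h+\Riem(g_0)*h*h,$$
with the connection of $g_0$ and coefficients analytic in $h$.

The `reduced system' for $(h,u,S,c)$ consists of \eqref{Eb} and
\begin{subequations}
\begin{align}
&S+\alpha\D S=F, \label{Ra}\\
&\Ric(g)-\tfrac12\Lie_Wg=S+c. \label{Rb}
\end{align}
\end{subequations}
Here $c$ will range over a finite dimensional space of symmetric tensors. A solution of the reduced system satisfies \eqref{Ea} if $W=0$ and $c=0$. This would require the consistency condition $B_gS=0$, which we have not imposed. Its defect is governed by the next proposition.

\begin{Proposition}\label{Pdefect}
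For a solution of the reduced system with $g,u\in C^4$ put
$$Z=\Ric(g)-S=\tfrac12\Lie_Wg+c,\qquad U=B_gZ=-B_gS.$$
Then, with all operations taken with respect to $g$,
\begin{equation}
U+\alpha\D U=\alpha(\nabla v*\nabla Z+v*\Riem*Z). \label{defect}
\end{equation}
\end{Proposition}

Proof. By \eqref{Ra} we have $\Ric+\alpha\D\,\Ric-F=Z+\alpha\D Z$. As $\D Z$ is trace-free, \eqref{Noether} gives $U+\alpha\,\Div(\D Z)=0$. Apply $\nabla^a$ to the two terms of \eqref{defD}. Since $dv=0$, the first gives
$$\tfrac12\epsilon^{acde}v_c\nabla_a\nabla_dZ_{eb}=v*\Riem*Z.$$
The second gives
$$\tfrac12\epsilon_b{}^{cde}v_c\nabla_d(\Div Z)_e+\nabla v*\nabla Z+v*\Riem*Z.$$
Here $\Div Z$ may be replaced by $U$, because their difference is closed. $\square$

\section{Passage to $\mathbb{R}^2\times S^2$}

From now on $N,X,\omega,q$ are given by \eqref{Kerr}, and $\nabla,\Box,\langle\cdot,\cdot\rangle$ without subscript refer to $g_0$, unless we say otherwise.

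Let $\M=\mathbb{R}^2\times S^2$, with polar coordinates $(\lambda,\kappa\tau)$ on $\mathbb{R}^2$ and spherical coordinates $(\theta,\psi)$ on $S^2$. Put
$$\hat g=N^2d\tau^2+Xd\psi^2+q .$$
By \eqref{Kerr} we have $N^2/\Sigma=\kappa^2\lambda^2(1+\lambda^2b_1)$ and $X/\Sigma=\sin^2\theta(1+b_2\sin^2\theta)$ with smooth functions $b_1,b_2$ on $\M$. Hence $\hat g$ is a smooth Riemannian metric on $\M$. At infinity it differs from the flat metric of $S^1\times\mathbb{R}^3$ by $O(r^{-1})$. In such estimates it is understood that each derivative gains a factor $r^{-1}$. We write $\hat\nabla$ for the connection of $\hat g$, $\triangle=\tr\hat\nabla^2$, and $\int$ for the integral over $(\M,\hat g)$.

The components of a circular tensor $T$ depend only on $\lambda,\theta$. Its `lift' $\hat T$ is the complex tensor on $\M$ obtained by the substitution
$$dt\mapsto-i\,d\tau,\qquad d\phi-\omega dt\mapsto d\psi$$
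and its dual. The lifts are characterized by three conditions: they are invariant under $\partial_\tau,\partial_\psi$, they are invariant under $(\tau,\psi)\mapsto(-\tau,-\psi)$, and $\tau\mapsto-\tau$ acts on them as complex conjugation. The operator $\triangle$ preserves this class. The Hermitian norm $|T|:=|\hat T|$ is the Euclidean norm of the components of $T$ in the coframe
\begin{equation}
Ndt,\quad \sqrt X(d\phi-\omega dt),\quad \sqrt\Sigma\,d\lambda,\quad\sqrt\Sigma\,d\theta. \label{coframe}
\end{equation}

We shall also use the tensor $T^c$ obtained by the constant linear substitution $t=-i\tau$, $\phi=\psi+\Omega t$. Since $\omega-\Omega$ is $\lambda^2$ times a smooth function, $(\omega-\Omega)d\tau$ is a smooth one-form on $\M$. So $T^c$ and $\hat T$ differ by the smooth bundle automorphism $\mathrm{Id}+i(\omega-\Omega)d\tau\otimes\partial_\psi$, and they have the same local regularity.

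\begin{Proposition}\label{Plift}
i) The lift of $g_0$ is $\hat g$. The volume form and the curvature of $g_0$ have smooth lifts, and the latter is $O(r^{-3})$.

ii) The lift of $\nabla T$ is $\hat\nabla\hat T+\mathfrak{b}*\hat T$, where $\mathfrak{b}$ is smooth on $\M$ and is $O(r^{-3})$.

iii) A circular one-form has the same divergence for $g_0$ and for $\hat g$. In particular $\Box=\triangle$ on circular functions.
\end{Proposition}

Proof. i) The volume form lifts to $\pm i$ times that of $\hat g$. The tensor $g_0^c$ is a smooth nondegenerate complex metric on $\M$. A constant linear substitution of $t,\phi$ commutes with the computation of the curvature, so $\Riem(g_0)^c$ is smooth. Its decay is that of the Kerr curvature.

ii) The structure equations of \eqref{coframe} agree with those of its lift, except for the term $-\sqrt X\,d\omega\wedge dt$ in the differential of the second form. The frame components of $T$ are constant in the vertical directions. So by the Koszul formula we may take
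$$\mathfrak{b}=iXd\psi\otimes d\big((\omega-\Omega)d\tau\big),$$
which is smooth and $O(r^{-3})$.

iii) Both metrics have the volume density $N\sqrt{X\det q}$. $\square$\\

We identify circular tensors with their lifts, and regularity always means regularity on $\M$. By i) and ii), the operators of \S2 become differential operators on $\M$ with no singularity on the axis or the horizon. By iii), we may integrate by parts with respect to $g_0$, and no boundary terms arise there.

\section{Functional spaces}

\subsection{Weighted Sobolev spaces and the Poisson equation}

Let $H^j_\delta$ be the real Hilbert space of circular tensors of a given type whose lifts belong to $H^j_{\mathrm{loc}}(\M)$ and satisfy
$$\|T\|_{j,\delta}^2:=\sum_{i\leq j}\int|\hat\nabla^iT|^2r^{2\delta+2i-3}<\infty .$$
Smooth tensors of compact support are dense, and $\int\langle T,T'\rangle$ is continuous on $H^0_\delta\times H^0_{3-\delta}$. The tensors do not depend on $\tau$, so near infinity these are the usual weighted spaces of $\mathbb{R}^3$. We use the following standard facts, for which see \cite{Bartnik}.\\

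(F1) For $j\geq3$, multiplication is continuous from $H^j_\delta\times H^j_{\delta'}$ to $H^j_{\delta+\delta'}$, and $|T|\leq Cr^{-\delta}\|T\|_{3,\delta}$.

(F2) $\triangle:H^{j+2}_{1/2}\to H^j_{5/2}$ is an isomorphism. This follows from Hardy's inequality $\int r^{-2}|T|^2\leq C\int|\hat\nabla T|^2$, the Lax-Milgram theorem, and interior estimates on dyadic annuli.

(F3) As $3/2$ is not an integer, there are $C,R$ such that
$$\|T\|_{2,3/2}\leq C\big(\|\Box T\|_{0,7/2}+\|T\|_{L^2(r<R)}\big).$$

(F4) If $T=O(r^{-1/2})$ and $\triangle T=O(r^{-2-\delta})$ with $0<\delta\neq1$, then $T=O(r^{-\min(\delta,1)})$. This is the usual estimate of the Newtonian potential. If the hypotheses hold for finitely many derivatives, at most a fixed number of them is lost.\\

By (F1) and {\bf (A)}, for $j\geq3$ the expressions $Q$, $F_1$, $F_2$ are smooth maps into $H^j_{5/2}$ of $(h,u)$ near $0$ in $H^{j+2}_{1/2}$.

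\subsection{The linearized Einstein operator}

\begin{Proposition}\label{Pform}
If a one-form $W\in H^2_{3/2}$ satisfies $\Box W=0$, then $W=0$.
\end{Proposition}

Proof. By elliptic regularity $W$ is smooth and $O(r^{-3/2})$. Since $\Ric(g_0)=0$, integration by parts gives
$$\int\tfrac12(dW)_{ab}(dW)^{ab}+(\Div W)^2=0.$$
The form $dW$ is horizontal, so both terms are nonnegative and vanish. As $\M$ is simply connected, $W$ is the differential of a harmonic function. This function has a limit at infinity, and so it is constant. $\square$\\

Let $\mathcal{K}$ be the kernel of $L$ in $H^2_{1/2}$. The next proposition is B. Carter's theorem on linear perturbations of the Kerr metric \cite{Carter}, in the form required here. We prove it by the harmonic map method, cf. \cite{Weinstein}.

\begin{Proposition}\label{Pkernel}
Every $k\in\mathcal{K}$ is trace-free and has the form $k=\Lie_\xi g_0$, where $\xi$ is a smooth circular vector field with $\Box\xi=0$ and $|\xi|\leq C\log r$ for large $r$.
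\end{Proposition}

Proof. \emph{Step 1.} By elliptic regularity and (F4), $k$ is smooth and $O(r^{-1})$. The equation $Lk=0$ implies $\Box\,\tr\,k=0$ and $\Box Bk=0$. Hence $\tr\,k=0$, and $Bk=0$ by Proposition \ref{Pform}. Thus $k$ solves the linearized vacuum equations.

For any metric \eqref{form} put $\Pi=N\sqrt X$. The vacuum equations have the following classical consequences (\cite{Carter}, \cite{Weinstein}).

a) The forms $\star_qd\Pi$ and $X^2\Pi^{-1}\star_qd\omega$ are closed. So there are functions $z,Y$ such that $w=z+i\Pi$ is holomorphic for $q$ and $dY=X^2\Pi^{-1}\star_qd\omega$.

b) Regard $(\Pi,z)$ as cylindrical coordinates of $\mathbb{R}^3$. Then $(X,Y)$ is a harmonic map from $\{\Pi>0\}$ to the hyperbolic plane with metric $(dX^2+dY^2)/X^2$.

c) Write $q=e^{2\mu}(d\Pi^2+dz^2)$. Then $d\mu$ is determined by $\Pi,X,\omega$ and their first derivatives.

These equations are combinations of components of $\Ric=0$, so they may be linearized. We denote variations by a dot. For the Kerr metric
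$$w=\sigma\cosh\zeta,\qquad\zeta=\lambda+i\theta,$$
and $Y$ is constant on each half of the axis. The difference of the two constants is a fixed nonzero multiple of $J$.

\emph{Step 2.} Let $\mathfrak{Z}\subset\M$ be the product of a line through the origin with a great circle through the poles. It is a cylinder with coordinates $\lambda\in\mathbb{R}$, $\theta\in\mathbb{R}/2\pi\mathbb{Z}$. The rotations by $\pi$ of the two factors act on it as $\lambda\mapsto-\lambda$ and $\theta\mapsto-\theta$. An object on $\mathfrak{Z}$ is called even if it is invariant under both reflections. We extend $N$ as a smooth odd function of $\lambda$, and $\sqrt X$ as a smooth odd function of $\theta$. The lift of $k$ is
$$2N\dot N d\tau^2+\dot Xd\psi^2+2iX\dot\omega\,d\tau d\psi+\dot q .$$
Evaluate it on the tangent vectors and the two unit normals of $\mathfrak{Z}$. We find that $\dot q$, $\dot N/N$, $\dot X/X$ are smooth and even, and that $\sqrt X\dot\omega/N$ is smooth and odd under each reflection. So $\dot\omega$ is smooth and even, and vanishes at $\lambda=0$. At the origin of $\mathbb{R}^2$ the invariant tensor $k$ is isotropic in that plane. Therefore
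\begin{equation}
\dot\omega=0,\qquad \frac{\dot N}{N}-\frac{\dot q_{\lambda\lambda}}{2q_{\lambda\lambda}}=0\qquad\mbox{on}\quad\lambda=0. \label{hor}
\end{equation}
A variation $k^K$ of the Kerr family at fixed $(t,\phi,\lambda,\theta)$ also gives smooth even $\dot q,\dot N/N,\dot X/X,\dot\omega$. For it the left-hand sides in \eqref{hor} are the constants $\dot\Omega$ and $\dot\kappa/\kappa$.

For both kinds of variation, $\dot\Pi/\Pi$ is smooth and even, and $d\dot z$ is a smooth even closed one-form on $\mathfrak{Z}$. Its period vanishes by evenness, so $\dot z$ is a smooth even function. Further $d\omega$ and $d\dot\omega$ vanish at $\lambda=0$, so that
\begin{equation}
|dY|+|d\dot Y|\leq C|\sin\theta|^3\qquad\mbox{for bounded }\lambda. \label{dY}
\end{equation}
Thus $\dot Y$ is constant on each half of the axis.

Choose the values $\dot\sigma,\dot J$ of $k^K$, and the additive constants in $\dot z,\dot Y$, in such a way that the following holds for $\tilde k=k-k^K$: the function $\dot z$ vanishes at both poles $\zeta=0,i\pi$, and $\dot Y$ vanishes on both halves of the axis. From now on dots refer to $\tilde k$.

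\emph{Step 3.} Let $\xi$ be the real vector field on $\mathfrak{Z}$ with $\xi w=\dot w$, that is,
$$\xi^\lambda+i\xi^\theta=\frac{\dot w}{\sigma\sinh\zeta}.$$
It is bounded near the poles, because $\dot w$ vanishes there. The linearized Cauchy-Riemann equation is $\partial_{\bar\zeta}\dot w=b\,\partial_\zeta w$, where the function $b$ is linear in $\dot q$ and hence smooth. So $\partial_{\bar\zeta}(\xi^\lambda+i\xi^\theta)=b$ away from the poles. The singularities are removable, and $\xi$ is smooth. It is even, so it is tangent to the axis and to the horizon, and it defines a smooth circular vector field on $\M$.

The variation $k'=\tilde k-\Lie_\xi g_0$ leaves $\Pi$ and $z$ unchanged. By b),
$$\mathcal{J}=(\dot X-\xi X,\ \dot Y-\xi Y)$$
is a Jacobi field along the harmonic map $(X,Y)$. The target has negative curvature, so
$$|\mathcal{J}|^2=X^{-2}\big((\dot X-\xi X)^2+(\dot Y-\xi Y)^2\big)$$
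is subharmonic on $\{\Pi>0\}\subset\mathbb{R}^3$. It is bounded for bounded $\lambda$, by \eqref{dY} and $\xi^\theta=O(\sin\theta)$.

\emph{Step 4.} We estimate $\mathcal{J}$ for large $r$. If the Kerr variation is taken at fixed $r$ instead of fixed $\lambda$, then $\tilde k$ changes by the Lie derivative of $g_0$ along a horizontal field, and $\xi$ changes by the same field. So $k'$ and $\mathcal{J}$ are not affected. In this step we make that choice, for which $\tilde k=O(r^{-1})$. Then
$$\dot X/X,\ \dot\Pi/\Pi,\ d\dot z=O(r^{-1}),\qquad |\dot z|\leq C\log r,\qquad \dot\omega=O(r^{-2}).$$
It follows that $|\partial_\theta\dot Y|\leq Cr\sin^3\theta$. Integration from the nearer half of the axis gives $|\dot Y|/X\leq C/r$. For the Kerr metric $\Pi\partial_\Pi\log X$ is bounded, $|\partial_z\log X|\leq C/r$ and $|dY|/X\leq C/r^3$. Since $\xi=\dot\Pi\partial_\Pi+\dot z\partial_z$, we get $|\mathcal{J}|\leq Cr^{-1}\log r$.

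For $\eta>0$ the function $|\mathcal{J}|^2+\eta\log(\Pi/R)$ is subharmonic in $\{\Pi>0,\ \Pi^2+z^2<R^2\}$ and tends to $-\infty$ as $\Pi\to0$. Apply the maximum principle, and let $\eta\to0$ and then $R\to\infty$. This gives $\mathcal{J}=0$. By a) and c), the variations of $\omega$ and $\mu$ under $k'$ are constants. By the above estimates they tend to $0$ along the equator. Hence $k'=0$.

\emph{Step 5.} We have shown $k-k^K=\Lie_\xi g_0$, with $\xi$ as in Step 3. The field $\xi$ is tangent to the horizon, on which $\omega=\Omega$ and $|dN|=\kappa$ are constant. So $\Lie_\xi g_0$ satisfies \eqref{hor}, and therefore $k^K$ has $\dot\Omega=\dot\kappa=0$. This forces $k^K=0$. Now $k=\Lie_\xi g_0$, the growth of $\xi$ is given by Step 4, and $\Box\xi=Bk=0$. $\square$\\

By Proposition \ref{Plift}, $L+\frac12\triangle$ is compact from $H^{j+2}_{1/2}$ to $H^j_{5/2}$. Hence $L$ is Fredholm of index zero, and $\mathcal{K}$ is finite dimensional. Fix a space $\mathcal{C}$ of smooth circular symmetric tensors of compact support such that $\dim\mathcal{C}=\dim\mathcal{K}$ and the pairing $\int\langle c,k\rangle$ is nondegenerate on $\mathcal{C}\times\mathcal{K}$. Fix a norm $|c|$ on $\mathcal{C}$, and an integer $m\geq5$ which is large compared with $\ell$.

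\begin{Proposition}\label{Plinear}
i) For every $j\geq0$ the map $(h,c)\mapsto Lh-c$ is an isomorphism from
$$\Big\{h\in H^{j+2}_{1/2}\ \Big|\ \int\langle h,c'\rangle=0\ \mbox{ for all }c'\in\mathcal{C}\Big\}\times\mathcal{C}$$
onto $H^j_{5/2}$. We denote its inverse by $\mathfrak{K}$.

ii) If $g=g_0+h$ and $\|h\|_{m+2,1/2}$ is small, then for all $W\in H^2_{3/2}$ and $c\in\mathcal{C}$
\begin{equation}
\|W\|_{2,3/2}+|c|\leq C\big\|B_g\big(\tfrac12\Lie_Wg+c\big)\big\|_{0,7/2}. \label{West}
\end{equation}
\end{Proposition}

Proof. i) As $L$ is formally self-adjoint, its range annihilates $\mathcal{K}$. The range has codimension $\dim\mathcal{K}$, so $\mathcal{C}$ is a complement to it. The condition on $h$ defines a complement to $\mathcal{K}$.

ii) The operator in \eqref{West} depends continuously on $h$ in the operator norm, so we may take $g=g_0$. It is then $\frac12\Box W+Bc$. By (F3) and compactness it is enough to show that it is injective. Suppose $\frac12\Box W+Bc=0$, and let $k=\Lie_\xi g_0\in\mathcal{K}$. Since $\xi\in H^0_{-1/2}$ and $\Box\xi=0$, approximation of $W$ by fields of compact support gives $\int\langle\Box W,\xi\rangle=0$. Since $k$ is trace-free,
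$$0=\int\langle Bc,\xi\rangle=-\frac12\int\langle c,k\rangle .$$
So $c=0$, and then $W=0$ by Proposition \ref{Pform}. $\square$

\subsection{Solutions of the first order equation}

\begin{Proposition}\label{Pfirst}
Let $\delta\in\mathbb{R}$, and let $\|h\|_{m+2,1/2}$ and $\eta:=\|\alpha v\|_{m+1,3/2}$ be small. Then the following holds both for one-forms and for symmetric 2-tensors.

i) $\|U\|_{j,\delta}\leq C\|U+\alpha\D U\|_{j,\delta}$ for $0\leq j\leq m$ and $U\in H^{j+1}_\delta$.

ii) For each $F\in H^m_\delta$ there is a unique $U\in H^m_\delta$ with $U+\alpha\D U=F$, and $\|U\|_{m,\delta}\leq C\|F\|_{m,\delta}$.
\end{Proposition}

Proof. On $\M$ we have $\alpha\D U=A\cdot\hat\nabla U+A_0U$, where the norms of $A,A_0$ in $H^{m+1}_{3/2}$ are at most $C\eta$. Write $A(\vartheta)$ for the symbol at a real covector $\vartheta$.

Let $\vartheta$ be horizontal. Since $v$ is horizontal too, $\epsilon_a{}^{cde}v_c\vartheta_d$ is a real multiple of the area form of the vertical plane, with one index raised. This plane is Lorentzian. So in a $g$-orthonormal frame of it the area form acts by the symmetric matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Now $E=(1+g_0^{-1}h)^{1/2}$ is an isometry from $g$ to $g_0$ which preserves the horizontal and the vertical planes, and $E-1\in H^{m+2}_{1/2}$. Pull back the Hermitian product $(\cdot|\cdot)$ of $\hat g$ by $E$, and write the result as $(H\cdot|\cdot)$. Then $H$ is close to the identity, preserves circularity, satisfies $|\hat\nabla H|\leq C/r$, and
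\begin{equation}
HA(\vartheta)\ \mbox{is Hermitian for every horizontal}\ \vartheta. \label{herm}
\end{equation}
Letting $H$ act only on the original indices of $U$, put
$$(U,U')_j=\mathrm{Re}\sum_{i\leq j}\int(H\hat\nabla^iU|\hat\nabla^iU')\,r^{2\delta+2i-3}.$$
This is an equivalent inner product on $H^j_\delta$. We claim that
\begin{equation}
|(\alpha\D U,U)_j|\leq C\eta\|U\|^2_{j,\delta}\qquad\mbox{for}\quad U\in H^{j+1}_\delta,\ \ j\leq m. \label{energy}
\end{equation}

Put $T=\hat\nabla^iU$. The difference $\hat\nabla^i(\alpha\D U)-A\cdot\hat\nabla T$ contains at most $i$ derivatives of $U$. By the Sobolev product estimates its norm in $H^0_{\delta+i}$ is at most $C\eta\|U\|_{j,\delta}$. Split $HA=A_1+A_2$ into its Hermitian and anti-Hermitian parts. Both are bounded by $C\eta$ in $C^1(\M)$. The contribution of $A_1$ is estimated by integration by parts, since
$$2\,\mathrm{Re}(A_1\cdot\hat\nabla T|T)=\Div(A_1T|T)-((\Div A_1)T|T).$$

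By \eqref{herm}, $A_2$ involves only the derivatives along the unit vertical vectors $e_\tau,e_\psi$. Since $T$ is invariant under the Killing fields $\partial_\tau,\partial_\psi$, whose covariant derivatives are bounded,
$$|\hat\nabla_{e_\tau}T|\leq C|T|/N,\qquad|\hat\nabla_{e_\psi}T|\leq C|T|/\sqrt X .$$
At $\lambda=0$ every covector of the factor $\mathbb{R}^2$ is a limit of horizontal covectors, namely of multiples of $d\lambda$ along the corresponding ray. So $A_2$ vanishes on these covectors. In the same way it vanishes on the covectors of the factor $S^2$ at $\sin\theta=0$. The $C^1$ bound therefore gives
$$|A_2(e^\tau)|\leq C\eta N,\qquad|A_2(e^\psi)|\leq C\eta\sqrt X$$
for the dual covectors $e^\tau,e^\psi$. Thus $|A_2\cdot\hat\nabla T|\leq C\eta|T|$. This proves \eqref{energy}, and i) follows.

To prove ii), we consider for small $\nu>0$ the equation
$$U_\nu+\alpha\D U_\nu-\nu r^2\triangle U_\nu=F.$$
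Integration by parts gives G\aa rding's inequality
$$(-r^2\triangle U,U)_j\geq C^{-1}\|U\|^2_{j+1,\delta}-C\|U\|^2_{j,\delta}.$$
By this and \eqref{energy} with $j=0$, the Lax-Milgram theorem yields a solution in $H^1_\delta$. Interior estimates on dyadic annuli show that $U_\nu\in H^{m+2}_\delta$. The same two inequalities with $j=m$ give $\|U_\nu\|_{m,\delta}\leq C\|F\|_{m,\delta}$ uniformly in $\nu$. A weak limit as $\nu\to0$ is the required solution. It is unique by i). $\square$

\section{Existence of solutions}

In this section $\|\cdot\|_j$ stands for $\|\cdot\|_{j,1/2}$. With a small number $\varepsilon>0$ we consider pairs $(\alpha,u)$ which satisfy the following condition.\\

{\bf (C): $\|u\|_{m+2}\leq\varepsilon$, and either (i) $|\alpha|\leq\varepsilon$, or (ii) the action is that of (II) and $|\alpha|$ is at most a fixed constant.}\\

In both cases $F$ and $\alpha v$ are of second order in $\varepsilon$. Indeed every term of $F_1$ and of $v$ contains $u$ or one of its derivatives as a factor, and in case (ii) it contains two such factors. So, for $h$ in a fixed small ball of $H^{m+2}_{1/2}$, (F1) gives
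\begin{equation}
\|F\|_{m,5/2}+\|\alpha v\|_{m+1,3/2}\leq C\varepsilon^2. \label{size}
\end{equation}
Take a second triple $(\alpha',u',h')$, with $\alpha'=\alpha$ in case (i), and put
$$\mathsf{d}=\varepsilon\|u-u'\|_{m+1}+\varepsilon^2|\alpha-\alpha'|+\varepsilon^2\|h-h'\|_{m+1}.$$
In the same way we have
\begin{equation}
\|F-F'\|_{m-1,5/2}+\|\alpha v-\alpha'v'\|_{m,3/2}\leq C\mathsf{d}. \label{lip}
\end{equation}

In the first step we keep $(\alpha,u)$ fixed and solve \eqref{Ra}, \eqref{Rb}. By Proposition \ref{Pfirst} and \eqref{size}, the equation \eqref{Ra} has a unique solution $S=S(\alpha,u,h)$, and $\|S\|_{m,5/2}\leq C\varepsilon^2$. The difference of two such solutions satisfies
$$(1+\alpha\D)(S-S')=F-F'-(\alpha\D-\alpha'\D')S'.$$
The last term loses one derivative. So we use Proposition \ref{Pfirst}, i) with $j=m-1$, and get from \eqref{lip}
\begin{equation}
\|S-S'\|_{m-1,5/2}\leq C\mathsf{d}. \label{Slip}
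\end{equation}

By \eqref{LQ}, the equation \eqref{Rb} holds at a fixed point of the map $h\mapsto\tilde h$ given by
$$(\tilde h,c)=\mathfrak{K}\big(S(\alpha,u,h)-Q(h)\big).$$
On the ball $\|h\|_{m+2}\leq C_0\varepsilon^2$ we have $\|\tilde h\|_{m+2}\leq C\varepsilon^2+CC_0^2\varepsilon^4$, where $C$ does not depend on $C_0$. So the ball is mapped into itself if $C_0$ is large and then $\varepsilon$ is small. By \eqref{Slip} and (F1),
$$\|\tilde h-\tilde h'\|_{m+1}\leq C\mathsf{d}.$$
The ball is weakly compact in $H^{m+2}_{1/2}$, hence complete for the norm $\|\cdot\|_{m+1}$. The contraction principle gives the following theorem.

\begin{Theorem}\label{T1}
If $\varepsilon$ is small, then for each $(\alpha,u)$ satisfying {\bf (C)} the equations \eqref{Ra}, \eqref{Rb} have a solution $(h,S,c)$ with $c\in\mathcal{C}$ and $\|h\|_{m+2}\leq C_0\varepsilon^2$. Writing $h=\mathcal{S}(\alpha,u)$, we have
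$$\|\mathcal{S}(\alpha,u)-\mathcal{S}(\alpha',u')\|_{m+1}\leq C\varepsilon\|u-u'\|_{m+1}+C\varepsilon^2|\alpha-\alpha'|,$$
where $\alpha'=\alpha$ in case (i).
\end{Theorem}

For an arbitrary $u$ this metric does not satisfy \eqref{Ea}. It does so at the fixed point of the second step, by the following counterpart of \cite[Lemma 1]{Makino}.

\begin{Lemma}\label{L1}
Let $\varepsilon$ be small, let $(\alpha,u)$ satisfy {\bf (C)}, and put $g=g_0+\mathcal{S}(\alpha,u)$. If \eqref{Eb} holds, then $W=0$, $c=0$, and \eqref{Ea} holds.
\end{Lemma}

Proof. We have $W\in H^{m+1}_{3/2}$. So the tensors of Proposition \ref{Pdefect} satisfy $Z\in H^m_{5/2}$ and $U\in H^{m-1}_{7/2}$. Apply Proposition \ref{Pfirst}, i) with $j=0$, $\delta=7/2$ to \eqref{defect}. In view of \eqref{size},
$$\|U\|_{0,7/2}\leq C\varepsilon^2\|Z\|_{1,5/2}\leq C\varepsilon^2\big(\|W\|_{2,3/2}+|c|\big).$$
On the other hand \eqref{West} says that $\|W\|_{2,3/2}+|c|\leq C\|U\|_{0,7/2}$. Hence $W=0$ and $c=0$. Then $S=\Ric(g)$, and \eqref{Ra} becomes \eqref{Ea}. $\square$\\

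In the second step we solve \eqref{Eb} with $g=g_0+\mathcal{S}(\alpha,u)$. We begin with small coupling. By (F2) the equation can be written as
$$u=\mathcal{T}(u):=\triangle^{-1}\Big[(\triangle-\Box_g)u-\Gamma(u)\langle du,du\rangle_g-\alpha F_2(g,u)\Big].$$
Take $\varepsilon=C_1|\alpha|$ with $C_1\geq1$. On the ball $\|u\|_{m+2}\leq\varepsilon$, Theorem \ref{T1} gives
$$\|\mathcal{T}(u)\|_{m+2}\leq C(\varepsilon^2+|\alpha|),\qquad
\|\mathcal{T}(u)-\mathcal{T}(u')\|_{m+1}\leq C\varepsilon\|u-u'\|_{m+1},$$
with $C$ independent of $C_1$. If $C_1$ is large and then $|\alpha|$ is small, $\mathcal{T}$ is a contraction of this ball, and Lemma \ref{L1} applies to its fixed point.

Suppose that $p=0$. Then $S=F$, and the reduced system is a second order system for $(h,u)$ on $\M$. The principal symbol of its linearization is close to that of $(-\frac12\triangle,\triangle)$. So Schauder estimates for the differentiated system show that the solution is smooth. If the coefficients are analytic, the system is an analytic equation for $(\alpha,h,c,u)$ in our Hilbert spaces. Its derivative in $(h,c,u)$ at the origin is the isomorphism $(Lh-c,\triangle u)$, and the analytic implicit function theorem applies. We have proved the following.

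\begin{Theorem}\label{T2}
Assume {\bf (A)}. For small $|\alpha|$ the equations \eqref{Ea}, \eqref{Eb} have a circular solution with
$$\|u\|_{m+2}\leq C|\alpha|,\qquad\|g-g_0\|_{m+2}\leq C\alpha^2.$$
If $p=0$, it is smooth. If in addition the coefficients are analytic, then $\alpha\mapsto(g-g_0,u)\in H^{m+2}_{1/2}$ is analytic near $0$.
\end{Theorem}

\begin{Remark}\label{R1}
For the Kerr metric
\begin{equation}
\mathcal{G}\pm i\mathcal{P}=48M^2(r+ia\cos\theta)^{-6}, \label{inv}
\end{equation}
the sign depending on the orientation. In the case \eqref{GB} we have $F_2(g_0,0)=f'(0)\mathcal{G}+p'(0)\mathcal{P}$ and $u=-\alpha\triangle^{-1}F_2(g_0,0)+O(\alpha^2)$. So $u\neq0$ for small $\alpha\neq0$, provided that $f'(0)\neq0$ or $ap'(0)\neq0$.

In the case \eqref{GB} a solution with $u\neq0$ is never Ricci flat. Indeed the Gauss-Bonnet term contributes to the metric equation a multiple of the double dual of $\Riem$ contracted with $\nabla^2(f(u))$. Its trace vanishes when $\Ric=0$, and the Chern-Simons terms are trace-free. So $\Ric=0$ would give $\gamma_{IJ}\langle du^I,du^J\rangle_g=0$. Since $du$ is horizontal and $u$ decays, this means $u=0$.
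\end{Remark}

Next we take the action of (II), and suppose that $V$ is positive somewhere. Put
$$\alpha_*=\inf\Big\{\int|du|^2\ \Big|\ u\in H^1_{1/2},\ \int Vu^2=1\Big\}.$$
Since $V=O(r^{-6})$, the constraint is weakly continuous. By Hardy's inequality the infimum is positive and attained. The absolute value of a minimizer is again a minimizer, so by the strong maximum principle minimizers have no zeros. Hence the kernel of $\triangle+\alpha_*V$ is spanned by one function $u_*>0$ with $\int Vu_*^2=1$. This operator is Fredholm of index zero from $H^{j+2}_{1/2}$ to $H^j_{5/2}$, and its range is the annihilator of $u_*$, which does not contain $Vu_*$. Therefore
\begin{equation}
(\chi,\beta)\mapsto(\triangle+\alpha_*V)\chi+\beta Vu_* \label{bord}
\end{equation}
is an isomorphism from $\{\chi\in H^{j+2}_{1/2}\ |\ \int Vu_*\chi=0\}\times\mathbb{R}$ onto $H^j_{5/2}$.

With $g=g_0+\mathcal{S}(\alpha,u)$ we write the left-hand side of \eqref{Eb} as
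$$\Box_gu+\alpha\big(f'(u)\mathcal{G}(g)+p'(u)\mathcal{P}(g)\big)=(\triangle+\alpha V)u+\mathcal{R}(\alpha,u).$$
By Theorem \ref{T1} in case (ii), $\|\mathcal{R}\|_{m,5/2}\leq C\varepsilon^2$ and
$$\|\mathcal{R}(\alpha,u)-\mathcal{R}(\alpha',u')\|_{m-1,5/2}\leq C\varepsilon\|u-u'\|_{m+1}+C\varepsilon^2|\alpha-\alpha'|.$$
For $s\neq0$ put $u=s(u_*+\chi)$, $\alpha=\alpha_*+\beta$ and $\varepsilon=|s|(\|u_*\|_{m+2}+1)$. Then \eqref{Eb} becomes
$$(\triangle+\alpha_*V)\chi+\beta Vu_*=-\beta V\chi-s^{-1}\mathcal{R}(\alpha,u).$$
Apply the inverse of \eqref{bord} to the right-hand side. On the ball $\|\chi\|_{m+2}+|\beta|\leq C_2|s|$ the result has norm at most $C|s|+CC_2^2s^2$. Its Lipschitz constant for the norm $\|\chi\|_{m+1}+|\beta|$ is $O(s)$. So there is a fixed point if $C_2$ is large and then $|s|$ is small, and Lemma \ref{L1} applies to it.

Finally let $V\leq0$ and $\alpha>0$. Then $\triangle+\alpha V$ is injective, hence an isomorphism from $H^2_{1/2}$ to $H^0_{5/2}$. For any circular metric $g$ the equation \eqref{Eb} says that $u$ is annihilated by the linear operator
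$$\Box_g+\alpha\Big(\frac{f'(u)}{u}\mathcal{G}(g)+\frac{p'(u)}{u}\mathcal{P}(g)\Big).$$
This operator is close to $\triangle+\alpha V$ when $g-g_0$ and $u$ are small, and then $u=0$. Thus we obtain our last theorem.

\begin{Theorem}\label{T3}
Let the action be that of (II).

i) If $V$ is positive somewhere, then for every small $s$ there is a circular solution of \eqref{Ea}, \eqref{Eb} with
$$|\alpha-\alpha_*|\leq C|s|,\qquad\|u-su_*\|_{m+2}+\|g-g_0\|_{m+2}\leq Cs^2.$$

ii) If $V\leq0$ and $\alpha>0$, then every circular solution for which $\|g-g_0\|_{m+2}+\|u\|_{m+2}$ is small has $u=0$. The smallness is locally uniform in $\alpha$.
\end{Theorem}

\begin{Remark}\label{R2}
On the exterior the argument of $r+ia\cos\theta$ fills the open interval with end points $\pm\arctan(|a|/r_+)=\pm\frac12\arcsin(|a|/M)$, if $a\neq0$. By \eqref{inv}, $\mathcal{G}$ is positive on the equator. It is negative somewhere if and only if $3\arcsin(|a|/M)>\pi/2$, that is, $|a|>M/2$. The scalar $\mathcal{P}$ takes both signs if $a\neq0$ and vanishes if $a=0$. This gives the three cases listed in \S1.
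\end{Remark}

\section{Horizon and infinity}

It remains to check that the solutions of Theorem \ref{T2} and of Theorem \ref{T3}, i) have the properties 1), 2), 3).

The components of $h$ in the coframe \eqref{coframe} are uniformly small. So $g$ is Lorentzian, it has the form \eqref{form}, and the slices $t=\mbox{const.}$ are spacelike. By the Sobolev embedding $g^c$ and $u$ are of class $C^{m-1}$ on $\M$. Up to constant factors, the components of $g^c$ are those of $g$ in the corotating coordinates $(t,\lambda,\theta,\psi)$. Thus the solution is of class $C^{m-1}$ on the exterior, including the axis. This proves 1).\\

By (F1) we have $h,u=O(r^{-1/2})$ and $\D S=O(r^{-5})$. Suppose that $h,u=O(r^{-\delta})$ with $\frac12\leq\delta<1$. By {\bf (A)}, the terms $Q(h)$, $F$, $F_2$ and $S=F-\alpha\D S$ are $O(r^{-2-2\delta})$. The equations \eqref{Rb}, \eqref{Eb} then give
$$\triangle h,\ \triangle u=O(r^{-2-2\delta}).$$
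So (F4) improves $\delta$ from $\frac12$ to $\frac34$, and then from $\frac34$ to $1$. Only a fixed number of derivatives is lost, and 2) holds when $m$ is large.\\

Near the horizon we use the complex coordinate $y=\lambda e^{i\kappa\tau}$ on $\mathbb{R}^2$. Expand $g^c$ in $dy$, $d\bar y$ and the coordinate differentials of $S^2$. By the invariance under rotations of $\mathbb{R}^2$, each component has the form
$$y^jG(y\bar y,\cdot)\quad\mbox{or}\quad\bar y^jG(y\bar y,\cdot),\qquad j\in\{0,1,2\}.$$
An even function of class $C^{2\ell}$ is a $C^\ell$ function of the square of its variable \cite{Whitney}. Hence $G$ is of class $C^\ell$ if $m\geq2\ell+3$. Undoing the substitution $t=-i\tau$ replaces $y,\bar y$ by the real Kruskal coordinates
$$x_-=\lambda e^{-\kappa t},\qquad x_+=\lambda e^{\kappa t}.$$
So the components of $g$ on $\{x_\pm>0\}$ are $x_\mp^jG(x_-x_+,\cdot)$, and the functions $G$ are real. Extend them in class $C^\ell$ to small negative values of the first argument by a higher order reflection. This preserves the axial symmetry. Do the same for $u$. We obtain a $C^\ell$ extension of $(g,u)$ across $\{x_-x_+=0\}$, with the Killing field
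$$\partial_t+\Omega\partial_\phi=\kappa\Big(x_+\frac{\partial}{\partial x_+}-x_-\frac{\partial}{\partial x_-}\Big).$$
The components $g(\partial_{x_+},\partial_{x_+})$ and $g(\partial_{x_+},e)$, with $e$ tangent to $S^2$, contain the factor $x_-$. Thus $\{x_-=0\}$ is a null hypersurface generated by this Killing field, and the same holds for $\{x_+=0\}$. They form a bifurcate Killing horizon with bifurcation sphere $\{x_-=x_+=0\}$ and surface gravity $\kappa$. This proves 3), and (I), (II) are established.

\section{Discussion}

Our bound on $|\alpha|$ in (I) is not explicit. In the case \eqref{GB} the scaling $(g,\alpha)\mapsto(b^2g,b^2\alpha)$, $b>0$, turns it into a bound on $|\alpha|/M^2$ which depends on $a/M$. So a theory with fixed coupling has black holes near all sufficiently massive Kerr metrics of any given subextremal spin. We prove nothing uniform as $|a|\to M$, and we do not follow the branches to their ends.

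When the Chern-Simons term is present, the admissible range of $\alpha$, or of $s$, depends on $\ell$. The reason is that the constant in \eqref{energy} grows with the number of derivatives. We do not know whether these solutions are of class $C^\infty$ for a fixed coupling, or whether their formal series in $\alpha$ converges. The proof of Proposition \ref{Pfirst} uses the stationary and axial symmetries in an essential way, and it gives no information on the initial value problem of that theory.

The field equations hold on the exterior and, by continuity, on the horizon. The extension of \S6 is not claimed to solve them inside the black hole. The construction of the interior, and the stability of the solutions, are left open.

\end{document}
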